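\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\Af}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Kc}{\mathcal K}
\newcommand{\AD}{A_{\mathcal D}}
\newcommand{\sS}{\mathsf S}
\newcommand{\sO}{\mathsf O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\hB}{\widehat B}
\newcommand{\pro}{\varprojlim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\newcommand{\sect}[1]{\par\vspace{9mm}\centerline{\bf #1}\nopagebreak\vspace{4mm}}
\newcommand{\sub}[1]{\par\medskip\noindent{\bf #1}\ }
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
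\newcommand{\pf}{\par\noindent{\sl Proof:}\ }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf FACTORIZING FUNCTIONS AND THE RADON TRANSFORM}
\centerline{\bf ON SINGULAR VARIETIES}

\sect{0. Introduction.}

\sub{(0.1)}
Integrating a 1-form $\eta$ along closed curves in a space $X$ produces a function $\tau(\eta)$ on loops, the Radon transform of $\eta$. For a scheme $X$ of finite type over $\CC$ one uses the space $\Lc X$ of formal loops introduced by Kapranov and Vasserot [KV1], and the integral becomes a residue. Residues do not depend on the local coordinate, and they add up when poles collide. A function on $\Lc X$ with these two properties is called factorizing. It is called 2-factorizing if only collisions of two poles are considered.

Kapranov and Vasserot proved in [KV2, 0.2.1 and 1.5.3] that for a smooth variety these properties characterize Radon transforms. The factorizing functions, and also the 2-factorizing ones, are the action functionals $\tau d^{-1}(\omega)$ of closed 2-forms $\omega$. Their proof passes through automorphisms of sheaves of vertex algebras. In [KV3] they gave a second proof, by expansion around constant loops, which applies to supermanifolds and leads to a similar result for differential forms on $\Lc X$. Both papers assume smoothness, although $\Lc X$ and its factorization structure exist for every scheme of finite type. We know of no earlier treatment of the singular case.

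\sub{(0.2)}
We show here that the characterization holds for varieties with arbitrary singularities. K\"ahler 2-forms on $X$ are no longer sufficient to state it, see (4.1.1). For an affine scheme $X\subset\Af^N$ with ideal $I$, let $\hO^\bullet$ be the de Rham complex of the formal neighborhood of $X$, and put
$$Z(X)=\hO^{2,cl}\big/\,d(I\hO^1).$$
This space is independent of the embedding, and it is $\Omega^{2,cl}(X)$ when $X$ is smooth. In (1.4) we define $Z(X)$ and the map $\tau d^{-1}:Z(X)\to\Oc(\Lc X)$ for every $X$ of finite type.

Call $X$ {\it differentially reduced} if no open subset of $X$ carries a nonzero nilpotent coherent ideal $\fa$ with $d\fa\subset\fa\,\Omega^1_X$. Every reduced scheme has this property. So does every scheme which is quasi-homogeneous at each of its closed points, for instance a scheme defined by monomials. Call a function {\it weakly factorizing} if it adds up when two poles collide on the affine line, no invariance being required. The precise definitions are in (1.3).

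\begin{claim}{(0.2.1) Theorem}
Let $X$ be a reduced, or more generally differentially reduced, scheme of finite type over $\CC$. For a function $f$ on $\Lc X$ the following conditions are equivalent:

(i) $f=\tau d^{-1}(\omega)$ for some $\omega\in Z(X)$.

(ii) $f$ is factorizing.

(iii) $f$ is 2-factorizing.

(iv) $f$ is weakly factorizing and invariant under the dilations $t\mapsto zt$.

\noindent When they hold, $\omega$ is unique and $f$ vanishes on the space of arcs $\Lc^0X$.
\end{claim}

Thus dilation invariance already forces reparametrization invariance. Theorem 1.5.1 goes further and describes the weakly factorizing functions of every weight with respect to dilations. The criterion of [KV2] in terms of the chiral de Rham complex refers to a sheaf constructed for smooth $X$, and we do not consider it.

\sub{(0.3)}
It is natural to ask whether the equivalence of (i) and (ii) holds for all schemes of finite type. It does not, and the uniqueness of $\omega$ fails as well.

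\begin{claim}{(0.3.1) Theorem}
There are one-point schemes $X_2\subset\Af^8$ and $X_3\subset\Af^{12}$ such that:

(a) the map $\tau d^{-1}$ is not injective on $Z(X_2)$;

(b) $\Lc X_3$ carries a factorizing function, vanishing on arcs, which is not in the image of $\tau d^{-1}$.
\end{claim}

So the hypothesis of Theorem 0.2.1 cannot be omitted. We do not claim that it is necessary for each individual scheme.

\sub{(0.4)}
As in [KV3], we begin by expanding $f$ around a constant loop. On a singular target the coefficients of the expansion are not well defined. We filter functions by the number of points at which they probe the loop, and compute the graded pieces (Proposition 2.2.3). An identity on the sphere with three punctures then shows that a factorizing function probes the loop at one point at a time. This is Section 2. Section 3 assembles the resulting formal germs into an algebraic object, and Section 4 contains the counterexamples.

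The filtration is modeled on the Cousin complexes of Beilinson and Drinfeld [BD]. The principle that additive functionals are local is known in $C^\infty$ field theory [BDF], [BDLR]. The complex $\hO^\bullet$ is that of Hartshorne [H]. The counterexamples start from a nonzero nilpotent function with zero differential. Such functions go back to Reiffen [R], and the use of tensor products to propagate them is borrowed from an example of Gabber, see [MS].

\sect{1. Formal loops and the Radon transform.}

\sub{(1.1) Conventions.}
Rings are commutative $\CC$-algebras. Spaces of loops are treated as functors on rings, and a function on such a space is a natural transformation to $\Af^1$. Unless stated otherwise $X=\Spec A$ is affine, with $A=B/I$ and $B=\CC[x^1,\dots,x^N]$. We write $\hB$ for the $I$-adic completion of $B$, so that $\hO^p=\hB\otimes_B\Omega^p_B$.

\sub{(1.2) Reminder on $\Lc X$.}
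An $R$-point of $\Lc X$, or {\it loop}, is a homomorphism $\gamma:A\to R((t))$ such that the polar coefficients of each $\gamma(a)$ are nilpotent. It is an {\it arc} if it takes values in $R[[t]]$. For general $X$ the spaces $\Lc U$, with $U\subset X$ affine open, form an open cover of $\Lc X$, see [KV1].

We say that $\gamma$ is {\it polynomial} if it takes values in $R[t^{\pm1}]$. It is {\it near} $y\in R^N$ if the coefficients of all the $\gamma(x^i)-y^i$ lie in a nilpotent ideal of $R$. A function $f$ has {\it weight} $h$ if $f(\gamma(zt))=z^hf(\gamma(t))$ for all $z\in R^\times$.

\begin{claim}{(1.2.1) Lemma}
A function on $\Lc X$ (resp.\ $\Lc^0X$) is zero if it vanishes on all polynomial loops (resp.\ arcs) which are near a point of $X(\CC)$.
\end{claim}

\pf Every loop is induced, for some $M$, from the loop $x^i(t)=\sum_{j\ge-M}x^i_jt^j$ over the quotient of $\CC[x^i_j]$ by the $(x^i_j)^M$, $j<0$, and by the coefficients of $I(x(t))$. With $\deg x^i_j=j$ this ring is graded, and its degrees are bounded below. So a given nonzero element survives when we divide by the ideal generated by all homogeneous elements of sufficiently large degree. Over the quotient the loop is polynomial and the $x^i_j$, $j\ne0$, are nilpotent. The quotient is finitely generated, so by Krull's theorem the element survives in a finite-dimensional local quotient of it. For arcs take $M=0$. \qed

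\sub{(1.3) Factorizing functions.}
Let $C$ be a smooth curve and $J$ a nonempty finite set. An $R$-point of $C^J$ determines a divisor $\Gamma\subset\Spec R\times C$, the sum of the graphs. Let $\Oc$ be the ring of functions on its formal neighborhood. Working locally on $\Spec R$, we may assume that $\Gamma$ has an equation $q\in\Oc$ and lies in the domain of an \'etale coordinate $t$ on $C$. Put $\Kc=\Oc[q^{-1}]$. The points of the global loop space $\Lc(X)_{C^J}$ over the given point of $C^J$ are the homomorphisms
$$\varphi:A\to\Oc+\mathrm{nil}(R)\,\Kc ,$$
see [KV2, 1.6.1]. For general $X$ they are the morphisms to $X$ from the corresponding locally ringed space on $\Gamma$. Over a diagonal stratum of $C^J$, such a $\varphi$ is a collection of loops, one at each of the distinct points.

We use the total residue $\Res:\Kc\,dt\to R$ of [KV2, 1.6]. It depends only on the formal neighborhood of $\Gamma$, commutes with base change, is additive over disjoint unions, and kills regular forms and exact forms.

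\begin{claim}{(1.3.1) Definition}
A function $f$ on $\Lc X$ is factorizing if it is invariant under $\Aut\CC[[t]]$ and, for all $C$ and $J$, there is a function $f_{C^J}$ on $\Lc(X)_{C^J}$ which over each diagonal stratum is the sum of the values of $f$ at the distinct points. It is 2-factorizing if $f_{C^J}$ is required only for $|J|=2$. It is weakly factorizing if no invariance is required and $f_{C^J}$ exists for $C=\Af^1$, $|J|=2$, the coordinate $t-c$ being used at a point $c$.
\end{claim}

The first two notions are those of [KV2]. For a weakly factorizing $f$ we write $f_2(\lambda,\varphi)$ for the value of $f_{C^2}$ at a point $\varphi$ lying over $(0,\lambda)\in\Af^2$. A polynomial loop defines such a point for every $\lambda$.

\begin{claim}{(1.3.2) Lemma}
A weakly factorizing function $f$ vanishes on arcs. Further, $f_2(\lambda,\gamma)=f(\gamma)$ for every polynomial loop $\gamma$ over $R$ and every $\lambda\in R$.
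\end{claim}

\pf Let $\gamma$ be polynomial and $\lambda$ an indeterminate. In $R[\lambda^{\pm1}]$ we have
$$f_2(\lambda,\gamma)=f(\gamma(t))+f(\gamma(t+\lambda)).$$
If $\gamma$ is an arc, this is an identity in $R[\lambda]$, and $\lambda=0$ gives $f(\gamma)=2f(\gamma)$. By (1.2.1), $f$ vanishes on all arcs. For any polynomial $\gamma$ the last term is a value of $f$ on an arc, so it is zero. Now specialize $\lambda$. \qed

\sub{(1.4) Radon transforms are factorizing.}
A morphism of affine schemes lifts to a polynomial map of the ambient spaces, and two lifts $\phi_0,\phi_1$ agree modulo $I$. For closed $\omega$, the homotopy formula applied to $\phi_0+s(\phi_1-\phi_0)$ gives $\phi_1^*\omega-\phi_0^*\omega\in d(I\hO^1)$. Hence $Z(X)$ is functorial and independent of the embedding. If $X$ is smooth, its formal neighborhood retracts onto it, and the same formula gives $Z(X)=\Omega^{2,cl}(X)$. For general $X$ we put $Z(X)=\pro Z(U)$, the limit over affine open $U\subset X$.

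Let $X$ be affine and $\varphi$ a point of $\Lc(X)_{C^J}$. A {\it contraction} of $\varphi$ is a vector $\sigma\in\Kc[s]^N$ such that $\sigma(0)\in\Oc^N$, $\sigma(1)=\varphi(x)$, and the entries of $\sigma-\varphi(x)$ are nilpotent. Contractions exist: write $\varphi(x)=x_++x_-$ with $x_+$ regular and $x_-$ nilpotent, and take $x_++sx_-$. The ideal $I(\sigma)$ is nilpotent, so forms in $\hO^\bullet$ can be pulled back by $\sigma$. For $\omega\in\hO^{2,cl}$ put
\begin{equation}
F_\omega(\varphi)=\Res\Bigl(\int_0^1(\sigma^*\omega)(\partial_s,\partial_t)\,ds\Bigr)dt. \tag{1.4.1}
\end{equation}

This is independent of $\sigma$. Indeed, apply Stokes' formula on the square $0\le s,s'\le1$ to $(1-s')\sigma+s'\sigma'$. The side $s=1$ contributes zero, the side $s=0$ a regular form, and the interior an exact form.

Consequently $F_\omega$ is a function on $\Lc(X)_{C^J}$. It is independent of the coordinate $t$, functorial in $X$, compatible with diagonals, and additive over disjoint unions. If $\omega=d\eta$, then $F_\omega(\varphi)=\Res\varphi^*\eta$. In particular $F_\omega$ depends only on the class of $\omega$ in $Z(X)$.

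For general $X$, locally on $\Spec R$ the divisor $\Gamma$ is a disjoint union of pieces, each mapped by $\varphi$ into an affine open set. We define $F_\omega$ as the sum of (1.4.1) over the pieces. By functoriality and additivity the choices do not matter.

We define $\tau d^{-1}(\omega)$ to be $F_\omega$ for a single point. Near a constant loop it is the residue of a formal primitive of $\omega$, so by (1.2.1) it agrees with the function of [KV2] when $X$ is smooth. We have proved:

\begin{claim}{(1.4.2) Proposition}
For every $X$ of finite type and every $\omega\in Z(X)$, the function $\tau d^{-1}(\omega)$ is factorizing.
\end{claim}

\sub{(1.5) Functions of arbitrary weight.}
Let $\AD$ be the differential envelope of $A$, that is, the universal $A$-algebra with a derivation $\partial$ [BD, 2.3.2]. Giving $\partial^ja$ weight $j$, we have $\AD=\bigoplus_{w\ge0}A_w$. The $A_w$ are finite $A$-modules, with $A_0=A$ and $A_1=\Omega^1_A$. A loop $\gamma$ extends to $\AD$ by $\partial\mapsto d/dt$. For $v\in A_w$ the function
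$$\textstyle\oint v:\ \gamma\mapsto\Res\gamma(v)\,dt$$
has weight $w-1$. It is weakly factorizing, since the same formula with the total residue defines $f_{C^2}$.

Expanding $f(\gamma(zt))$ in powers of $z$ writes any function as the sum of its homogeneous components, of which finitely many are nonzero on a given loop. The same expansion applies to $f_{C^2}$. So the components of a weakly factorizing function are weakly factorizing, and they are described by the next theorem.

\begin{claim}{(1.5.1) Theorem}
Let $X=\Spec A$ be differentially reduced, and let $\mathcal F_h$ be the space of weakly factorizing functions of weight $h$.

(a) For $h\ge1$ the map $\oint:A_{h+1}/\partial A_h\to\mathcal F_h$ is bijective.

(b) The map $\tau d^{-1}:Z(X)\to\mathcal F_0$ is bijective.

(c) $\mathcal F_{-1}$ consists of the functions $\gamma\mapsto\Res\,t\gamma^*\beta$ with $\beta\in\hO^{1,cl}$.

(d) $\mathcal F_h=0$ for $h\le-2$.
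\end{claim}

Theorem 0.2.1 follows. Indeed (i) implies (ii) by (1.4.2), and the implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are trivial. Under (iv), part (b) gives a class in $Z(U)$ for each affine open $U$. These classes are unique, hence compatible. The vanishing on arcs is (1.3.2). Sections 2 and 3 are devoted to the proof of Theorem 1.5.1.

\sect{2. Functions near a constant loop.}

\sub{(2.1) The differential filtration.}
For an ideal $\fa\subset A$ let $\fa'$ be the kernel of the $A$-linear map $d:\fa\to\Omega^1_A/\fa\Omega^1_A$. The operation $\fa\mapsto\fa'$ preserves inclusions. By flatness it commutes with localization, with extension of the ground field, and with completion (using continuous differentials).

In the completion of a positively graded algebra, a proper ideal with $\fa'=\fa$ is zero. Indeed, the Euler derivation maps $\fa$ into its product with the maximal ideal, which is impossible for an element of $\fa$ of least order. This justifies the examples in (0.2).

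From now until the end of Section 3, $X$ is differentially reduced. In this section we fix a field $k\supset\CC$ and a point $y\in X(k)$. We write $A$ for $k\otimes A$, take differentials and tensor products over $k$, and let $\fm$ be the ideal of $y$. Put
$$F^0A=A,\qquad F^1A=\fm,\qquad F^{j+1}A=(F^jA)'\quad(j\ge1).$$
Induction on $i+j$ gives $F^iA\cdot F^jA\subset F^{i+j}A$. In particular $\fm^j\subset F^jA$.

\begin{claim}{(2.1.1) Lemma}
The ideals $F^jA$ define the $\fm$-adic topology.
\end{claim}

\pf Let $\fn_0$ be the nilradical of $\Oc_X$ and $\fn_{i+1}=\fn_i'$. The supports of the $\fn_i$ stabilize. Suppose the stable support is nonempty. At one of its generic points the stalks have finite length, so $\fn_{i+1}=\fn_i\ne0$ near that point for some $i$. This is excluded by hypothesis. Thus $\fn_i=0$ for large $i$.

Let $\widehat A$ be the $\fm$-adic completion and $\fa=\bigcap_j(F^jA)\widehat A$. By Chevalley's lemma, for each $l$ we have $F^jA\subset\fa+\fm^l\widehat A$ for large $j$. So it suffices to show that $\fa=0$. The same inclusion and Krull's theorem give $\fa'=\fa$.

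A local $k$-homomorphism $\widehat A\to k'[[u]]$, with $k'/k$ finite, sends $F^jA$ into $(u^j)$, by induction on $j$. So $\fa$ lies in every prime $\fp$ with $\dim\widehat A/\fp\le1$. The intersection of these primes is the nilradical of $\widehat A$. This is $\fn_0\widehat A$, because a reduced $\CC$-scheme of finite type stays reduced under field extension and completion. From $\fa'=\fa$ we now get $\fa\subset\fn_i\widehat A$ for all $i$, so $\fa=0$. \qed

Let $F^j\AD$ be the span of the products $\partial^{i_1}a_1\cdots\partial^{i_r}a_r$ with $a_l\in F^{j_l}A$ and $\sum j_l\ge j$. Since $dF^jA\subset F^{j-1}A\cdot\Omega^1_A$, we have
\begin{equation}
F^{j+1}A_1=F^jA\cdot\Omega^1_A,\qquad \fm^jA_w\subset F^jA_w\subset F^{j-w}A\cdot A_w\quad(j\ge w). \tag{2.1.2}
\end{equation}
So $F$ defines the $\fm$-adic topology on each $A_w$. The next lemma is the reason for using $F$ in place of the powers of $\fm$.

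\begin{claim}{(2.1.3) Lemma}
For $j\ge1$ the $k[\partial]$-module $\gr^j_F\AD$ is free.
\end{claim}

\pf The module is graded by weights $\ge0$, so it suffices to prove that $\partial$ is injective on it. In weight 0 this is the definition of $F^{j+1}A$, by (2.1.2).

The formula $L(\partial^ia)=i(i-1)\partial^{i-1}a$ defines a derivation of $\AD$, corresponding to $t^2d/dt$. It preserves $F$, and $[L,\partial]=2w$ in weight $w$. Suppose that $v\ne0$ has weight $w>0$ and $\partial v=0$. Let $r$ be minimal with $L^rv=0$, so that $1\le r\le w+1$. Then
$$0=\partial L^rv=-r(2w-r+1)L^{r-1}v,$$
a contradiction. \qed

\sub{(2.2) The filtration by the number of points.}
Fix $n\ge1$. By a {\it module} we mean in this subsection a $k[\partial]$-module $M$ with a filtration $M=F^1\supset\dots\supset F^n=0$ whose successive quotients are free. Morphisms preserve filtrations. We may write $M=k[\partial]\otimes W$ for a filtered vector space $W$. Put
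$$M^{[r]}=M^{\otimes r}/F^n=D_r\otimes W^{[r]},\qquad D_r=k[\partial_1,\dots,\partial_r].$$
This vanishes for $r\ge n$.

An {\it algebra} is a module with a commutative associative product, without unit, such that $F^iF^j\subset F^{i+j}$ and $\partial$ is a derivation. The free algebra on $M$ is $\sS M=\bigoplus_{r\ge1}(M^{[r]})_{\Sigma_r}$. It is a module in our sense because $D_r=k[\sum\partial_i]\otimes k[\partial_i-\partial_j]$, equivariantly for the symmetric group $\Sigma_r$.

Let $U\subset\Af^1_k$ be open and nonempty, and let $E_r=\Hom_k(\Oc(U^r),k)$. Functions on $U^r$ and the operators $\partial_i=\partial/\partial t_i$ act on $E_r$ by transposition. Let $\overline E_r$ be the quotient of $E_r$ by the elements killed by a power of $\delta_r=\prod_{i<j}(t_i-t_j)$.

A surjection $\pi:\{1,\dots,r\}\to\{1,\dots,m\}$ defines a diagonal $U^m\subset U^r$ and a map $\pi_*:E_m\to E_r$. It also defines $D_m\to D_r$, by $\partial_j\mapsto\sum_{\pi(i)=j}\partial_i$. Let $E_\pi\subset E_r$ consist of the elements killed by a power of the ideal of this diagonal. Choose a representative in each fiber of $\pi$. By Taylor's formula, each element of $E_\pi$ is uniquely a finite sum $\sum_\alpha(\pi_*e_\alpha)\partial^\alpha$, where $\partial^\alpha$ runs over the monomials in the $\partial_i$ with $i$ not a representative. In other words,
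\begin{equation}
E_\pi=E_m\otimes_{D_m}D_r. \tag{2.2.1}
\end{equation}

For a module $M$ put
$$\Phi(M)=\bigoplus_{r\ge1}(E_r\otimes_{D_r}M^{[r]})_{\Sigma_r},\qquad G_m(M)=(\overline E_m\otimes_{D_m}M^{[m]})_{\Sigma_m}.$$
The space $\Phi(M)$ is spanned by symbols $\langle e;v_1,\dots,v_r\rangle$, and we call $r$ the length of the symbol. For an algebra $V$, let $\sO_U(V)$ be the quotient of $\Phi(V)$ by the relations
\begin{equation}
\langle\pi_*e;v_1,\dots,v_r\rangle=\Bigl\langle e;\prod_{\pi(i)=1}v_i,\ \dots,\prod_{\pi(i)=m}v_i\Bigr\rangle. \tag{2.2.2}
\end{equation}
Filter $\sO_U(V)$ by the spans of the symbols of length $\le m$.

Since $(\delta_m^l)=\bigcap_{i<j}((t_i-t_j)^l)$, an element of $E_m$ killed by $\delta_m^l$ is a sum of elements of spaces $E_\pi$ attached to proper diagonals. By (2.2.1) and (2.2.2), a symbol containing it is a sum of shorter symbols. So there is a natural surjection $G_m(V)\to\gr_m\sO_U(V)$.

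\begin{claim}{(2.2.3) Proposition}
For every algebra $V$ the map $G_m(V)\to\gr_m\sO_U(V)$ is an isomorphism.
\end{claim}

\pf First let $V=\sS M$ with $M=k[\partial]\otimes W$. Reading (2.2.2) from right to left, with $v_i\in M$, defines an inverse to the obvious map $\Phi(M)\to\sO_U(\sS M)$. Thus
$$\sO_U(\sS M)=\Phi(M)=\bigoplus_r(E_r\otimes W^{[r]})_{\Sigma_r}.$$
The filtration is induced by the subspaces $E_r^{\le m}=\sum E_\pi$, the sum over the partitions $\pi$ of $\{1,\dots,r\}$ into at most $m$ blocks. On the other hand, expanding $(\sS M)^{[m]}$ gives
$$G_m(\sS M)=\bigoplus_r\Bigl(\bigoplus_{|\pi|=m}\overline E_m\otimes_{D_m}D_r\otimes W^{[r]}\Bigr)_{\Sigma_r},$$
where $|\pi|$ is the number of blocks. So it suffices to show that $\bigoplus_{|\pi|=m}\overline E_m\otimes_{D_m}D_r$ injects into $E_r^{\le m}/E_r^{\le m-1}$.

Suppose that $\sum_{|\pi|=m}e_\pi\in E_r^{\le m-1}$ with $e_\pi\in E_\pi$, and fix $\pi$. The product of the $t_i-t_j$ with $\pi(i)\ne\pi(j)$ vanishes on every other diagonal of dimension $\le m$. So a power of it kills $e_\pi$. On the diagonal of $\pi$ this product has the same zeros as $\delta_m$, taken in the representative variables. Hence a power of $\delta_m$ kills $e_\pi=\sum(\pi_*e_\alpha)\partial^\alpha$. As $\delta_m$ commutes with the $\partial^\alpha$, each $e_\alpha$ is zero in $\overline E_m$. This settles the free case.

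For general $V$, consider the bar resolution $\cdots\sS^3V\to\sS^2V\to\sS V\to V$. It is a simplicial algebra whose augmentation has a contracting homotopy in the category of modules. The functor $G_m$ depends only on the underlying module, so
$$G_m(\sS^3V)\to G_m(\sS^2V)\to G_m(\sS V)\to G_m(V)\to0$$
is exact. By the free case, its first three terms form $\gr_m$ of the complex
$$\sO_U(\sS^3V)\to\sO_U(\sS^2V)\to\sO_U(\sS V).$$
The two face maps $\Phi(\sS V)\to\Phi(V)$ give the two sides of (2.2.2), so the cokernel of the last arrow is $\sO_U(V)$. The filtrations are finite and the graded complex is exact in the middle. Therefore the last arrow is strict, and $\gr_m$ of its cokernel is $G_m(V)$. \qed

\sub{(2.3) Symbols as functions.}
From now on $V=F^1\AD/F^n\AD$. By (2.1.3) it is an algebra in the sense of (2.2). It is graded by weight, and $V_0=\fm/F^nA$ is finite-dimensional.

Let $R$ be a $k$-algebra with a multiplicative filtration by ideals $R=F^0\supset\dots\supset F^n=0$. A $k$-homomorphism $\gamma$ from $A$ to $R\otimes\Oc(U)$, $R((t))$ or $R((t^{-1}))$ is called {\it small} if $\gamma(a)$ has coefficients in $F^jR$ for all $j$ and all $a\in F^jA$. It then induces a map on $V$. A {\it function on small maps} assigns to each pair $(R,\gamma)$ an element of $R$, compatibly with filtered homomorphisms. Each element of $\sO_U(V)$ defines one, by
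\begin{equation}
\langle e;v_1,\dots,v_r\rangle(\gamma)=e\bigl(\gamma(v_1)(t_1)\cdots\gamma(v_r)(t_r)\bigr). \tag{2.3.1}
\end{equation}

\begin{claim}{(2.3.2) Lemma}
This identifies $\sO_U(V)$ with the space of functions on small maps $A\to R\otimes\Oc(U)$ which vanish on the constant map $y$.
\end{claim}

\pf Let $H\subset\Oc(U)$ be a finite-dimensional subspace. There is a universal small map with $\gamma(\fm)\subset R\otimes H$. Its base ring $R_H$ is the quotient of $\mathrm{Sym}(V_0\otimes H^*)/F^n$ by the coefficients of all the $\gamma(a)\gamma(a')-\gamma(aa')$. This ring is finite-dimensional. A linear form on its maximal ideal is a system of $\Sigma_r$-equivariant maps $\phi_r:V_0^{[r]}\to H^{\otimes r}$, $r\ge1$, such that
$$\phi_r(a_1,\dots,a_r)|_{t_1=t_2}=\phi_{r-1}(a_1a_2,a_3,\dots,a_r).$$
Let $\mathcal C$ be the space of all such systems with values in $\Oc(U^r)$. Passing to the limit over $H$, we see that the space of functions in question is $\mathcal C^*$.

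The dual of a kernel is the cokernel of the transpose. So $\mathcal C^*$ is the quotient of $\bigoplus_r(E_r\otimes V_0^{[r]})_{\Sigma_r}$ by the relations (2.2.2) with $v_i\in V_0$. We obtain maps $\mathcal C^*\to\sO_U(V)\to\mathcal C^*$ whose composition is the identity. The first is onto, since $V_0$ generates $V$ as a differential algebra. So both are bijective. \qed

\sub{(2.4) The sphere with three punctures.}
Let $U=\Af^1-\{0,1\}$. We use the preceding constructions both for $U$ and for $\Gm$. Say that $e\in E_r(\Gm)$ has {\it degree} $\nu$ if it kills all monomials of total degree other than $\nu$. Such an $e$ can be applied to a product $g_1(t_1)\cdots g_r(t_r)$ of Laurent series in $t$, and also to a product of Laurent series in $t^{-1}$. Expanding in powers of $t$, $t-1$ and $t^{-1}$ therefore gives three elements $e^0,e^1,e^\infty\in E_r(U)$.

\begin{claim}{(2.4.1) Lemma}
Let $e\in E_r(\Gm)$ have degree $\nu$ and satisfy $e^0+e^1=e^\infty$. If $\nu\le-2$, or if $r=1$ and $\nu\ge0$, then $e=0$.
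\end{claim}

\pf Let $\nu\le-2$, and let $\mu$ be a monomial of degree $\nu$. The expansion of $\mu/(1-t_1)$ at 0 is $\mu$ plus terms of higher degree. At 1 it involves only degrees $\ge-1$, and at $\infty$ only degrees $<\nu$. So $e(\mu)=0$. In the second case $e^0$, $e^1$ and $e^\infty$ all take the value $e(t^\nu)$ on $t^\nu$, so this value is zero. \qed

\begin{claim}{(2.4.2) Proposition}
Let $f$ be weakly factorizing of weight $h$. There is a unique $v\in V_{h+1}/\partial V_h$ such that $f=\oint v$ on all small loops.
\end{claim}

\pf {\it Step 1: a formula for $f$.} By (1.3.2) and (2.3.2), $f$ defines an element of $\sO_{\Gm}(V)$. Write $V=k[\partial]\otimes W$ with $W$ graded by weight. Then
\begin{equation}
f=\sum_\alpha\langle e_\alpha;w_\alpha\rangle \tag{2.4.3}
\end{equation}
on small polynomial loops. Here the sum is finite, $w_\alpha$ runs through homogeneous bases of the $W^{[r]}$ for $r\le m$, and $m$ is chosen as small as possible. We may assume that the part of $\sum e_\alpha\otimes w_\alpha$ of length $m$ is $\Sigma_m$-invariant. Taking the component of weight $h$, we may also assume that $e_\alpha$ has degree $h-\mathrm{wt}(w_\alpha)$.

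The right side of (2.4.3) now makes sense for small maps to $R((t))$ and to $R((t^{-1}))$. Denote it by $\tilde f$. We have $f=\tilde f$ on all small loops. Indeed, the universal small loop with a given bound on its poles is defined over a graded ring with degrees bounded below, and we truncate as in (1.2.1).

{\it Step 2: the three-point identity.} Let $\gamma:A\to R\otimes\Oc(U)$ be small, with expansions $\gamma_0,\gamma_1,\gamma_\infty$. We claim that
\begin{equation}
\tilde f(\gamma_0)+\tilde f(\gamma_1)=\tilde f(\gamma_\infty). \tag{2.4.4}
\end{equation}
Choose $p$ such that $t^p(t-1)^p\gamma(a)$ is a polynomial of degree $\le3p$ for every $a\in V_0$. Let
$$R'=\sum_{j\ge0}\lambda^{-pj}(F^jR)[\lambda]\ \subset\ R[\lambda^{\pm1}],$$
and let $F^iR'$ be the part of this sum with $j\ge i$. For $a\in F^jA$ the function $\gamma(a)(t/\lambda)$ is a polynomial with coefficients in $F^jR'$, divided by $t^p(t-\lambda)^p$. So $\varphi=\gamma(t/\lambda)$ is an $R'$-point of $\Lc(X)_{C^2}$ over $(0,\lambda)$. Inverting $\lambda$, we find
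$$f_2(\lambda,\varphi)=\lambda^{-h}\bigl(f(\gamma_0)+f(\gamma_1)\bigr).$$

The expansion $\varphi_\infty=\gamma_\infty(t/\lambda)$ is a small map to $R'((t^{-1}))$, and $\tilde f(\varphi_\infty)=\lambda^{-h}\tilde f(\gamma_\infty)$. Modulo $\lambda^M$, both $\varphi$ and $\varphi_\infty$ become the same small polynomial loop. By (1.3.2) and (2.4.3),
$$f_2(\lambda,\varphi)\equiv\tilde f(\varphi_\infty)\pmod{\lambda^MR'}.$$
Since $R'\subset\lambda^{-pn}R[\lambda]$, we have $\bigcap_M\lambda^MR'=0$. This proves (2.4.4).

{\it Step 3: locality.} By (2.4.4) and (2.3.2), the element $\sum\langle e^0_\alpha+e^1_\alpha-e^\infty_\alpha;w_\alpha\rangle$ of $\sO_U(V)$ is zero. Apply (2.2.3) on $U$. For every $\alpha$ of length $m$ and for large $l$ we obtain
$$\delta_m^l\,(e^0_\alpha+e^1_\alpha-e^\infty_\alpha)=0.$$
The polynomial $\delta_m$ is translation invariant. So $e=\delta_m^le_\alpha$ satisfies $e^0+e^1=e^\infty$, and its degree is $\deg e_\alpha-l\binom m2$.

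If $m\ge2$, this degree is $\le-2$ for large $l$, and (2.4.1) gives $\delta_m^le_\alpha=0$. Then $f$ is a sum of symbols of length $<m$, contrary to the choice of $m$. Hence $m\le1$. As $\delta_1=1$, (2.4.1) shows that every nonzero $e_\alpha$ has degree $-1$, so it is a multiple of $\Res$. Thus $f=\oint v$ with $v$ of weight $h+1$.

Finally, by (2.2.3) the space $G_1(V)=E_1\otimes W$ embeds in $\sO_{\Gm}(V)$. In it $\oint v$ is $\Res\otimes(v\bmod\partial V)$. This gives uniqueness. \qed

Every small loop is near $y$. Conversely, suppose that $\gamma(\fm)$ has coefficients in a nilpotent ideal $\fn\subset R$. By (2.1.1), $\gamma$ kills some $F^lA$. Then $\gamma$ is small, for large $n$, with respect to $F^jR=\fn^{\lceil j/l\rceil}$. We may therefore pass to the limit over $n$. Let $\overline A_w$ be the $\fm$-adic completion of $A_w$, divided by the constants if $w=0$. By (2.1.2) it is the limit of the spaces $V_w$. From (2.1.3) and (2.4.2) we get:

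\begin{claim}{(2.4.5) Corollary}
(a) The map $\partial:\overline A_{w-1}\to\overline A_w$ is injective, and its cokernel is the limit of the spaces $V_w/\partial V_{w-1}$.

(b) If $f$ is weakly factorizing of weight $w-1$, there is a unique $v$ in this cokernel such that $f=\oint v$ on all loops near $y$ over $k$-algebras.
\end{claim}

\sect{3. Factorizing functions are Radon transforms.}

\sub{(3.1) Linear equations over Artinian rings.}
The next lemma lets us use (2.4.5) at all points of $X$, closed or not, with no uniformity in the point.

\begin{claim}{(3.1.1) Lemma}
Let $B$ be a Noetherian ring and $(M_n)$ a projective system of finite $B$-modules. Consider a family of equations $u_\alpha(\mu_{n(\alpha)})=\nu_\alpha$, where $u_\alpha:M_{n(\alpha)}\to N_\alpha$ are maps of finite $B$-modules and $\nu_\alpha\in N_\alpha$. Suppose that for every Artinian local $B$-algebra $T$ there is exactly one solution in $\pro T\otimes_BM_n$. Then there is exactly one solution in $\pro M_n$.
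\end{claim}

\pf Let $T$ be a complete local Noetherian $B$-algebra. The solutions over its Artinian quotients are compatible, so they give a unique solution over $T$. By uniqueness these solutions are compatible with all $B$-homomorphisms $T\to T'$, local or not.

Let $T$ run over the rings obtained from $B$ by localizing at a prime and completing, once or several times. They are flat over $B$. For a finite module $M$ let $\Gamma(M)$ be the module of families $\mu_T\in T\otimes_BM$ compatible with all $B$-homomorphisms. It suffices to prove that $M\to\Gamma(M)$ is bijective. It is injective, and $\Gamma$ is left exact. By d\'evissage we may assume that $M=B/\fp$ with $\fp$ prime.

Let $(\mu_T)\in\Gamma(B/\fp)$. For $T=\hB_\fp$ we have $\mu_T=a/b$ with $a,b\in B/\fp$, $b\ne0$. Let $T$ be arbitrary, and let $\mathfrak P$ be an associated prime of $T/\fp T$. By flatness $\mathfrak P$ lies over $\fp$. So $T$ and $\hB_\fp$ both map to $\widehat T_{\mathfrak P}$, and $b\mu_T-a$ vanishes at $\mathfrak P$. Hence $b\mu_T=a$ in $T/\fp T$.

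Taking $T=\hB_\fq$ for all primes $\fq$ shows that $a=b\mu$ for some $\mu\in B/\fp$. By flatness $b$ is not a zero divisor in $T/\fp T$. So $\mu_T=\mu$ for every $T$. \qed

\sub{(3.2) Moving the base point.}
We return to the ground field $\CC$, and denote the variables of $B$ by $y^i$ to distinguish them from the elements $x^i\in A$. Put
$$P_{w,n}=(B\otimes A_w)/(y-x)^n.$$
Let $\overline P_{w,n}$ be the same module, divided by the image of $B$ if $w=0$. Let $Q_{w,n}$ be the cokernel of the $B$-linear map $\partial:\overline P_{w-1,n+1}\to\overline P_{w,n}$. All of these are finite $B$-modules, and they vanish for $w<0$. Denote their limits over $n$ by $P_w=A_w[[y-x]]$, $\overline P_w$ and $Q_w$.

Let $T$ be an Artinian local $B$-algebra. Choose a coefficient field $k\subset T$ containing $\CC$, and let $y_0\in k^N$ be the residue of $y$. If $y_0\notin X(k)$, all our modules vanish after base change to $T$. Otherwise the ideals $(y-x)$ and $(y_0-x)$ of $T\otimes A$ define the same topology. As $\dim_kT<\infty$, we get
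\begin{equation}
\pro T\otimes_B\overline P_{w,n}=T\otimes_k\overline A_w,\qquad
\pro T\otimes_BQ_{w,n}=T\otimes_k(\overline A_w/\partial\overline A_{w-1}), \tag{3.2.1}
\end{equation}
where $\overline A_w$ is formed at $y_0$ as in (2.4.5).

\begin{claim}{(3.2.2) Lemma}
The ring $\hB$ embeds in $P_0$, with quotient $\overline P_0$. The sequence
$$0\to\overline P_{w-1}\overset{\partial}{\longrightarrow}\overline P_w\to Q_w\to0$$
is exact.
\end{claim}

\pf The kernel of $B\to P_{0,n}$ consists of the polynomials whose derivatives of order $<n$ lie in $I$. It contains $I^n$. By [ELS, Theorem A], a polynomial vanishing to order $\ge Nl$ at every point of $X$ lies in $(\sqrt I)^l$. So these kernels define the $I$-adic topology, and the first assertion follows.

The kernels of $\overline P_{w,n}\to Q_{w,n}$ have surjective transition maps, so $\overline P_w\to Q_w$ is onto. Let $v$ lie in its kernel. By (3.2.1) and (2.4.5)(a), the equation $\partial G=v$ has exactly one solution over every Artinian local $T$. Now apply (3.1.1). \qed

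Say that $v\in Q_w$, or a lift of it to $P_w$, {\it represents} $f$ if $f=\oint v$ on all loops near $y$ over $B$-algebras. By (1.2.1), $v$ represents at most one function.

\begin{claim}{(3.2.3) Proposition}
A weakly factorizing function of weight $w-1$ is represented by exactly one element of $Q_w$.
\end{claim}

\pf Let $R_{M,n}$ be the quotient of $B[\xi^i_j;\,j\ge-M]$ by $(\xi)^n$ and by the coefficients of $I(y+\xi(t))$, where $\xi^i(t)=\sum_j\xi^i_jt^j$. Every loop near $y$ is induced from the loop $y+\xi(t)$ over some $R_{M,n}$. With $\deg\xi^i_j=j$, the homogeneous components of this ring are finite $B$-modules.

Evaluating $\oint$ on this loop gives a $B$-linear map from $Q_{w,n}$ to the component of degree $w-1$, which also contains the value of $f$. So the condition that $v$ represents $f$ is a family of equations as in (3.1.1).

Let $T$ be Artinian local. If $y_0\notin X(k)$, the unknowns and the equations are all zero. Otherwise the equations over $T$ say that $f=\oint v$ on loops near $y_0$ over $T$-algebras. By (3.2.1) and (2.4.5)(b) there is a solution. To see that it is unique, take loops over a $k$-algebra $R$, extend scalars to $T\otimes_kR$, and expand in a basis of $T$. \qed

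\sub{(3.3) Proof of Theorem 1.5.1.}
Let $f\in\mathcal F_{w-1}$ be represented by $v\in P_w$. If $w<0$, then $v=0$ and $f=0$. This is (d).

Let $d_y$ be the de Rham differential in the variables $y$, with $x$ fixed. It commutes with $\partial$. On forms with coefficients in $P_w=A_w[[y-x]]$ it satisfies the Poincar\'e lemma, and its kernel on $P_w$ is $A_w$.

A loop near $y$ stays near $y$ when we add to $y^i$ an element $\epsilon$ with $\epsilon^2=0$. Taking the coefficient of $\epsilon$, we see that $\partial v/\partial y^i$ represents zero. By (3.2.3) it vanishes in $Q_w$. For $w\ge1$, (3.2.2) therefore gives a form $g=\sum g_i\,dy^i$ with $g_i\in P_{w-1}$ such that
\begin{equation}
d_yv=\partial g,\qquad\partial(d_yg)=0. \tag{3.3.1}
\end{equation}

\medskip
(a) Let $w\ge2$. Then $\partial$ is injective on $P_{w-1}$, so $d_yg=0$ and $g=d_yG$ for some $G\in P_{w-1}$. The element $v-\partial G$ is killed by $d_y$. It thus lies in $A_w$, and it represents $f$.

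Conversely, suppose that $v\in A_w$ and $\oint v=0$. Then $v=\partial G$ with $G\in P_{w-1}$, and $\partial d_yG=0$. So $d_yG=0$ and $G\in A_{w-1}$.

\medskip
(b) For $\omega\in\hO^{2,cl}$, apply the homotopy formula to $y+s(x-y)$. It gives a 1-form $\theta$ on the completion of $\Af^N\times\Af^N$ along the diagonal copy of $X$. This form vanishes for $x=y$ and satisfies $d\theta=\omega(x)-\omega(y)$. Restrict $x$ to $X$, and write $\theta=v_\omega+g_\omega$, where $v_\omega\in P_1$ is the $dx$-part and $g_\omega$ is the $dy$-part. Then
$$d_yv_\omega=\partial g_\omega,\qquad d_yg_\omega=-\omega(y).$$
For a loop $\gamma$ near $y$, the vector $y+s(\gamma(x)-y)$ is a contraction. So by (1.4.1), $v_\omega$ represents $\tau d^{-1}(\omega)$.

Now let $f\in\mathcal F_0$, with $v$ and $g$ as in (3.3.1). By (3.2.2) the coefficients of $d_yg$ lie in $\hB$. So $d_yg=-\omega(y)$ for some $\omega\in\hO^{2,cl}$. Then $g-g_\omega=d_yG$ with $G\in P_0$, and $v-v_\omega-\partial G$ is killed by $d_y$. It is thus an element of $A_1=\Omega^1_A$, which we lift to $\eta\in\Omega^1_B$. We conclude that
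$$f=\tau d^{-1}(\omega)+\tau(\eta)=\tau d^{-1}(\omega+d\eta).$$

To prove injectivity, suppose that $\tau d^{-1}(\omega)=0$. By (3.2.3) and (3.2.2), $v_\omega=\partial G$ with $G\in P_0$. Then $\partial(g_\omega-d_yG)=0$, so $g_\omega=d_yG-\alpha(y)$ with $\alpha\in\hO^1$. It follows that $\omega=d\alpha$ and $\theta=dG-\alpha(y)$. Putting $y=x$ shows that $\alpha$ restricts to an exact form on $X$. So $\alpha\in I\hO^1+dB$, and $\omega\in d(I\hO^1)$.

\medskip
(c) Let $w=0$. Since $Q_0=P_0/\hB$, we have $d_yv=\beta(y)$ with $\beta\in\hO^{1,cl}$. Hence $v=a+\int_x^y\beta$ with $a\in A$, and $\partial v=da-\beta|_X$. Integrating by parts gives $f(\gamma)=\Res\,t\gamma^*(\beta-da)$.

Conversely, let $\beta\in\hO^{1,cl}$. The expression
$$-\Res\Bigl(\int_0^1(\sigma^*\beta)(\partial_s)\,ds\Bigr)dt$$
is independent of the contraction $\sigma$, by Stokes' formula as in (1.4). For a single point $c\in\Af^1$ it equals $\Res\,(t-c)\gamma^*\beta$. So it provides the required function $f_{C^2}$. \qed

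\sect{4. Examples and counterexamples.}

\sub{(4.1) A plane curve.}
In this section $g=u^5+v^5+u^3v^3$. Give $u,v,du,dv$ degree 1. We also use a grading by $\mathbb Z/5$, the {\it charge}, in which $u,du$ have charge $1$ and $v,dv$ have charge $-1$. Then $g$ has charge 0.

\sub{(4.1.1) Example.}
Let $X\subset\Af^2$ be the curve $g=0$. It is reduced: a multiple factor of $g$ would divide $ug_u-vg_v=5(u^5-v^5)$, and $X$ contains no line through the origin. Let $\mu(p\,du\wedge dv)$ be the linear form with values $4,4,-7$ for $p=u^5,v^5,u^3v^3$, and zero for all other monomials $p$. By degree and charge, the only monomial 1-forms $\eta$ for which $\mu(d(g\eta))$ could be nonzero are $u\,dv$ and $v\,du$. They give $\pm(24+4-28)=0$. But $\mu(g\,du\wedge dv)=1$.

So $g\,du\wedge dv$ is nonzero in $Z(X)$, although its restriction to $X$ is zero. By Theorem 0.2.1 it defines a nonzero factorizing function. Thus a factorizing function is not determined by its K\"ahler 2-form.

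\sub{(4.2) Nilpotent constants.}

\begin{claim}{(4.2.1) Lemma}
There is a finite-dimensional local algebra $D$ with four generators, and there are $a,b\in D$, such that
$$db=0,\qquad da\in b\,\Omega^1_D,\qquad da\notin d(bD).$$
\end{claim}

\pf Let $\Lambda=\CC[b]/(b^2)$, with $b$ of degree 3 and charge 0. Put
$$D_1=\Lambda[u,v]/\mathfrak i,\qquad \mathfrak i=(g_u,\ g_v-bu)+(u,v)^7.$$
Define a linear form $\ell$ on $\Omega^1_{\Lambda[u,v]/\Lambda}$ by
$$\ell(bu\,dv)=1,\qquad\ell(bv\,du)=-1,\qquad\ell(u^4du)=\ell(v^4dv)=\tfrac35,$$
$$\ell(u^2v^3du)=-1,\qquad\ell(u^3v^2dv)=-\tfrac23,$$
and by zero on all other monomials. It is supported in charge 0 and degree $\le6$. So to check that it kills $\mathfrak i\,\Omega^1+d\mathfrak i$, it suffices to evaluate it on
$$g_u\,du,\qquad(g_v-bu)\,dv,\qquad d(ug_u),\qquad d(vg_v-buv).$$
The values are $3-3$, $\ 3-2-1$, $\ 15-9-6$ and $15-9-6-1+1$, all zero. Thus $\ell$ descends to $\Omega^1_{D_1/\Lambda}$, and it kills $d(bD_1)$. In $\Omega^1_{D_1}$ we have $dg=bu\,dv$. Hence $\ell(dg)=1$ and $g\notin bD_1$.

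In $D_0=D_1/(b)$ we therefore have $g\ne0$, $g^2=0$ and $dg=0$. Embed $\Lambda$ in $D_0$ by $b\mapsto g$. As $\Lambda$ is self-injective, there is a $\Lambda$-linear retraction $\rho:D_0\to\Lambda$. Put $D=D_0\otimes_\Lambda D_1$ and $a=1\otimes g$. Then $db=0$ and $da\in b\,\Omega^1_D$. The composition
$$\Omega^1_D\to D_0\otimes_\Lambda\Omega^1_{D_1/\Lambda}\overset{\rho\otimes1}{\longrightarrow}\Omega^1_{D_1/\Lambda}\overset{\ell}{\longrightarrow}\CC$$
kills $d(bD)$ and sends $da$ to 1. \qed

For $r=2,3$ let
$$A=D^{\otimes r}/(b_1\cdots b_r),\qquad X_r=\Spec A\subset\Af^{4r},$$
where $a_i,b_i$ come from the $i$th factor. Since $X_r$ has one point, the formal Poincar\'e lemma gives $Z(X_r)=\Omega^1_A/dA$, and $\tau d^{-1}$ becomes $\tau$.

\begin{claim}{(4.2.2) Lemma}
The form $a_1\,da_2\wedge\dots\wedge da_r$ is not exact in $\Omega^\bullet_A$.
\end{claim}

\pf We have $\Omega^\bullet_A=(\Omega^\bullet_D)^{\otimes r}/(b\,\Omega^\bullet_D)^{\otimes r}$. The form is closed in this quotient, and the connecting homomorphism sends it to the class of $(da)^{\otimes r}$. By (4.2.1), $da$ has nonzero class in $H^1(b\,\Omega^\bullet_D)$. The K\"unneth formula finishes the proof. \qed

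\sub{(4.3) Proof of Theorem 0.3.1.}
Let $\varphi$ be a point of $\Lc(X_r)_{C^J}$, in the notation of (1.3), and let $\partial=d/dt$. We keep the names $a_i,b_i$ for the images in $\Kc$. Then $\partial b_i=0$, so the ideal $b_i\Kc$ is stable under the ring $\Oc[\partial]$ of differential operators. It contains $\partial a_i$.

Choose $M$ such that all the $q^Ma_i$ lie in $\Oc$. By an {\it approximation} to $a_i$ we mean an element $c_i$ such that
$$c_i\in\Oc,\qquad a_i-c_i\in b_i\Kc,\qquad\partial c_i\in q^M\Oc.$$

Approximations exist. Indeed, $q^M$ vanishes to finite order at each point of each fiber of $\Spec R\times C\to\Spec R$. So its derivatives of all orders generate the unit ideal of $\Oc$. Hence in $\Oc[\partial]$ there is an identity
$$1=Pq^M+Q\partial,\qquad\text{with transpose}\qquad1=q^MP^*-\partial Q^*.$$
The element $c'=Pq^Ma_i=a_i-Q\partial a_i$ has the first two properties. Then $c_i=c'+Q^*\partial c'$ has all three, since $\partial c_i=q^MP^*\partial c'$.

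\medskip
(a) Let $r=2$. Since $b_1b_2=0$, we have
$$\Res a_1\,da_2=\Res c_1\,da_2=-\Res a_2\,dc_1=0.$$
So $\tau(a_1da_2)=0$, while $a_1da_2$ is not exact by (4.2.2).

\medskip
(b) Let $r=3$, and put
$$f_{C^J}(\varphi)=\Res c_1a_2\,da_3.$$
Let $c$ be the difference of two approximations to $a_1$. Then $c\in b_1\Kc$, so $c\,(a_2-c_2)\,da_3=0$. Therefore
$$\Res c\,a_2\,da_3=\Res c\,c_2\,da_3=-\Res a_3\,d(c\,c_2)=0.$$
So $f_{C^J}$ does not depend on $c_1$. It does not depend on $M$ either, since an approximation for a larger $M$ is one for a smaller $M$. It is thus a function on $\Lc(X_3)_{C^J}$ which is independent of the coordinate, compatible with diagonals, and additive over disjoint unions.

For a single point $b_1$ is constant, and we may take for $c_1$ the constant term $\gamma(a_1)_0$ of $\gamma(a_1)$. Hence
$$f(\gamma)=\gamma(a_1)_0\cdot\Res\gamma(a_2)\,d\gamma(a_3)$$
is a factorizing function. It clearly vanishes on arcs.

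To see that $f$ is not a Radon transform, let $R$ be the even part of the supercommutative algebra obtained by adjoining odd variables $\epsilon_1,\epsilon_2$ to $\Omega^\bullet_A$. The formula
$$\gamma(p)=p+(\epsilon_1t^{-1}+\epsilon_2t)\,dp,\qquad p\in A,$$
defines a loop over $R$. A direct computation on forms $p\,dp'$ gives
$$\tau(\eta)(\gamma)=-2\epsilon_1\epsilon_2\,d\eta\quad(\eta\in\Omega^1_A),\qquad f(\gamma)=-2\epsilon_1\epsilon_2\,a_1\,da_2\wedge da_3.$$
An equality $f=\tau(\eta)$ would make $a_1\,da_2\wedge da_3$ exact, contrary to (4.2.2). \qed

\sect{References.}

\begin{itemize}
\item[{[BD]}] A. Beilinson, V. Drinfeld, {\it Chiral algebras}, Amer. Math. Soc., 2004.
\item[{[BDF]}] R. Brunetti, M. D\"utsch, K. Fredenhagen, {\it Perturbative algebraic quantum field theory and the renormalization groups}, arXiv:0901.2038.
\item[{[BDLR]}] C. Brouder, N. V. Dang, C. Laurent-Gengoux, K. Rejzner, {\it Properties of field functionals and characterization of local functionals}, arXiv:1705.01937.
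\item[{[ELS]}] L. Ein, R. Lazarsfeld, K. Smith, {\it Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. 144 (2001), 241--252.
\item[{[H]}] R. Hartshorne, {\it On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES 45 (1975), 5--99.
\item[{[KV1]}] M. Kapranov, E. Vasserot, {\it Vertex algebras and the formal loop space}, arXiv:math/0107143.
\item[{[KV2]}] M. Kapranov, E. Vasserot, {\it Formal loops III: Factorizing functions and the Radon transform}, arXiv:math/0510476.
\item[{[KV3]}] M. Kapranov, E. Vasserot, {\it Supersymmetry and the formal loop space}, arXiv:1005.4466.
\item[{[MS]}] A. Mukhopadhyay, K. Smith, {\it Reducedness of formally unramified algebras over fields}, J. Algebra 577 (2021).
\item[{[R]}] H.-J. Reiffen, {\it Das Lemma von Poincar\'e f\"ur holomorphe Differentialformen auf komplexen R\"aumen}, Math. Z. 101 (1967), 269--284.
\end{itemize}

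\end{document}
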